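\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title[Finite groups of units of torsion-free rings]
{On the finite abelian groups of units of torsion-free rings: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Del Corso and Dvornicich solved Fuchs' problem for finite abelian groups in the
class of torsion-free rings. We give a short, elementary and self-contained
proof of their theorem. A single Bass unit shows that, if a torsion-free ring
has finitely many units, then each of them is a root of $(x^2+1)(x^6-1)$, and
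the restrictions on the group are read off from this identity. For the converse
we use the ring of tuples of Eisenstein integers that are congruent to one
another modulo $\sqrt{-3}$, whose units can be listed by inspection.

The same argument gives the theorems of these authors on integral domains and on
rings of characteristic zero. Dirichlet's unit theorem is not used.
\end{abstract}

\maketitle

MSC: 16U60, 13A99, 20K15.

\section{Introduction}

A question of Fuchs \cite[Problem 72]{Fuchs60} can be phrased as follows:
\begin{itemize}
\item[]{\sl Which groups are isomorphic to the group of units $A^*$ of some
commutative ring $A$?}
\end{itemize}

For finite cyclic groups the answer is due to Gilmer \cite{Gilmer63} when $A$ is
finite, and to Pearson and Schneider \cite{PS70} in general. The torsion-free
case has its origin in the work of Hallett and Hirsch \cite{HH65} and of Hirsch
and Zassenhaus \cite{HZ66} on finite automorphism groups of torsion-free groups.
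Through a theorem of Corner \cite{Corner63}, their results imply that a finite
group of units of a torsion-free ring has exponent dividing $12$ (see also
\cite[\S116]{Fuchs73} and \cite{Corner08}). The exact list of the finite abelian
groups that occur is the main theorem of Del Corso and Dvornicich \cite{DD18}.
Del Corso \cite{DC20} later extended the classification to finitely generated
abelian groups, which gives a second proof; for further developments see
\cite{DS24}.

\smallskip

The purpose of this paper is to prove the theorem of Del Corso and Dvornicich
directly. In Section \ref{prel} we show that, for every ring $A$ with finitely
many units, there is an integer $D\ge1$ such that
\begin{equation}\label{identity}
D\,(\alpha^2+1)(\alpha^6-1)=0\qquad\text{for all }\alpha\in A^*.
\end{equation}
We apply this identity to each of the three theorems stated in the introduction
of \cite{DD18}, keeping their labels. Section \ref{domains} treats the first
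(see Theorem \ref{thmA}).

\smallskip

{\bf Theorem A.}
{\sl A finite group is the group of units of an integral domain of
characteristic $0$ if and only if it is cyclic of order $2$, $4$ or $6$. In
positive characteristic one obtains exactly the groups $\F_q^*$.}

\smallskip

Section \ref{torfree} contains the main theorem (see Theorem \ref{thmB}).

\smallskip

{\bf Theorem B.}
{\sl A finite abelian group is the group of units of a torsion-free ring if and
only if it is isomorphic to
$$(\Z/2\Z)^a\times(\Z/4\Z)^b\times(\Z/3\Z)^c$$
for integers $a,b,c\ge0$ such that $a+b\ge1$, and $a\ge1$ whenever $c\ge1$.
The orders of these groups are the numbers $2^d3^c$ with $d\ge1$ and $c\ge0$.}

\smallskip

In \cite{DD18} the necessity of these conditions is proved by describing the
subrings $\Z[\alpha]$ and lifting to them units of cyclotomic rings, supplied by
Dirichlet's unit theorem. This is done once for elements of prime power order
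and once for the relation $\alpha^6=-1$. The proof in \cite{DC20} also rests on
Dirichlet's theorem, together with the decomposition of $A\otimes\Q$ into
cyclotomic fields. The older method of Hallett and Hirsch, as presented in
\cite[\S116]{Fuchs73}, uses auxiliary units that are explicit polynomials in
$\alpha$, with separate arguments for the different cases to be excluded.

We keep their idea of an explicit auxiliary unit, and take it from the family
introduced by Bass \cite{Bass66}. Both these units and the absolute value
argument that decides when they have finite order are classical in the theory of
group rings (see \cite[Lemma 3.1]{Jespers20}); we prove all that we need about
them. Our observation is that one choice of the parameter in Bass's formula
excludes all the forbidden cases at once and gives \eqref{identity}. No
information on the structure of $\Z[\alpha]$ is required, not even the
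irreducibility of the cyclotomic polynomials.

For the sufficiency, the point is to realize $\Z/2\Z\times(\Z/3\Z)^c$. In
\cite{DD18} this is the longest part of the proof: the units of a ring of rank
$2^c$ are determined through a dimension count over $\F_3$. One could instead
appeal to Higman's theorem \cite{Higman40} that the integral group ring of
$(\Z/3\Z)^c$ has only trivial units. We use a subring of $\Z[e^{2\pi i/3}]^c$
defined by congruences, for which there is nothing to count (Proposition
\ref{Rc}). We claim no novelty for this kind of ring. Its analogue in $\Z^c$,
with congruences modulo $2$, appears in \cite[\S2]{LS17}; the examples of
\cite{DC20} are also orders in products of cyclotomic fields; and the use of a
congruence to force equal signs comes from \cite{DD18}.

\smallskip

Lastly, in Section \ref{zero} we allow additive torsion (see Theorem
\ref{thmC}).

\smallskip

{\bf Theorem C.}
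{\sl If $A$ has characteristic $0$ and $A^*$ is finite and abelian, then $A^*$
has a cyclic direct factor of order $2$ or $4$.}

\smallskip

The proof of Theorem B is entirely contained in Sections \ref{prel} and
\ref{torfree}. We do not revisit the finer results of \cite{DD18} on groups with
no direct factor of order $2$, nor those on densities.

\section{Notation and preliminary results}\label{prel}

Rings are associative and have an identity $1\ne0$. Except for integral domains,
they need not be commutative. A ring is \emph{torsion-free} if its additive
group is.

We put $\omega=e^{2\pi i/3}$. On $\Z[i]$ and $\Z[\omega]$ the function $|z|^2$
is multiplicative and takes integer values, so it equals $1$ on units. Solving
$r^2+s^2=1$ and $r^2-rs+s^2=1$ in integers gives the familiar groups
$$\Z[i]^*=\{\pm1,\pm i\},\qquad \Z[\omega]^*=\{\pm1,\pm\omega,\pm\omega^2\}.$$

The following lemma is Bass's construction of units.

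\begin{lemma}\label{bass}
Let $n,k,m$ be positive integers with $k^m\equiv1\pmod n$, and let
$$f(x)=(1+x+\dots+x^{k-1})^m-\frac{k^m-1}{n}\,(1+x+\dots+x^{n-1})\in\Z[x].$$
If $\alpha$ is an element of a ring $A$ and $\alpha^n=1$, then
$f(\alpha)\in A^*$.
\end{lemma}

\begin{proof}
We have $f(1)=1$, while for every complex $n$-th root of unity $\zeta\ne1$
\begin{equation}\label{values}
f(\zeta)=\left(\frac{\zeta^k-1}{\zeta-1}\right)^m.
\end{equation}
Put $F(x)=f(x)f(x^k)\cdots f(x^{k^{m-1}})$, so that $F(1)=1$. For $\zeta$ as
above no $\zeta^{k^j}$ equals $1$, since $k$ is prime to $n$, and the product
telescopes:
$$F(\zeta)=\left(\frac{\zeta^{k^m}-1}{\zeta-1}\right)^m=1.$$
Hence the monic polynomial $x^n-1$, whose roots are simple, divides $F(x)-1$ in
$\Z[x]$. So $F(\alpha)=1$, and $f(\alpha)$ is invertible in the commutative
subring generated by $\alpha$.
\end{proof}

\begin{prop}\label{key}
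Let $P(x)=(x^2+1)(x^6-1)$. If $A$ is a ring and $A^*$ is finite, then there is
an integer $D\ge1$ such that $D\,P(\alpha)=0$ for all $\alpha\in A^*$.
\end{prop}

\begin{proof}
Let $n=|A^*|$ and let $n'$ be the odd part of $n$. Choose $k>0$ with
$$k\equiv5\pmod 8,\qquad k\equiv2\pmod{n'}.$$
The numbers $k-1,k,k+1$ are congruent to $4,5,6$ modulo $8$ and to $1,2,3$
modulo $n'$, so
\begin{equation}\label{gcd}
\gcd(k-1,n)\mid4,\qquad \gcd(k,n)=1,\qquad \gcd(k+1,n)\mid 6.
\end{equation}
Take $m\ge1$ with $k^m\equiv1\pmod n$, and let $f$ be the polynomial of Lemma
\ref{bass}. If $\alpha\in A^*$, then $\alpha^n=1$; hence $f(\alpha)\in A^*$, and
so $f(\alpha)^n=1$. Thus every unit of $A$ is a root of both
$$x^n-1\qquad\text{and}\qquad f(x)^n-1.$$

Let $\zeta$ be a common complex root of these two polynomials. Then
$|f(\zeta)|=1$, and so $|\zeta^k-1|=|\zeta-1|$, by \eqref{values} if $\zeta\ne1$
and trivially if $\zeta=1$. Two points of the unit circle at the same distance
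from $1$ are equal or conjugate, so $\zeta^k=\zeta^{\pm1}$. By \eqref{gcd} we
get $\zeta^4=1$ or $\zeta^6=1$, that is, $P(\zeta)=0$.

The greatest common divisor of the two polynomials in $\Q[x]$ has simple roots,
as $x^n-1$ does, and therefore it divides $P$. Clearing denominators in
B\'ezout's identity, we find an integer $D\ge1$ and $g,h\in\Z[x]$ with
$$D\,P(x)=g(x)(x^n-1)+h(x)(f(x)^n-1).$$
It remains to substitute $x=\alpha$.
\end{proof}

\begin{remark}
No proper divisor of $P$ has the same property, because $P$ is the minimal
polynomial of the unit $(1,-1,i,\omega,-\omega)$ of
$\Z^2\times\Z[i]\times\Z[\omega]^2$. The factor $D$ is needed when $A$ has
torsion: for instance $P(2)\ne0$ in $\F_{11}$.
\end{remark}

\section{Integral domains}\label{domains}

\begin{theo}\label{thmA}
A finite group is the group of units of an integral domain of characteristic $0$
if and only if it is cyclic of order $2$, $4$ or $6$. In positive characteristic
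one obtains exactly the groups $\F_q^*$.
\end{theo}

\begin{proof}
Let $A$ be a domain with $A^*$ finite. In characteristic $p>0$, the $\F_p$-span
of $A^*$ is a finite domain, hence a field, and its group of units is $A^*$.

In characteristic $0$, the group $A^*$ has even order because $-1\ne1$, and it
is cyclic because it is a finite multiplicative subgroup of a field. By
Proposition \ref{key} a generator $\alpha$ satisfies $\alpha^2=-1$ or
$\alpha^6=1$, so its order is $2$, $4$ or $6$.

The domains $\Z$, $\Z[i]$, $\Z[\omega]$ and $\F_q$ realize the listed groups.
\end{proof}

\section{Torsion-free rings}\label{torfree}

\begin{theo}\label{thmB}
A finite abelian group is the group of units of a torsion-free ring if and only
if it is isomorphic to
\begin{equation}\label{group}
(\Z/2\Z)^a\times(\Z/4\Z)^b\times(\Z/3\Z)^c
\end{equation}
for integers $a,b,c\ge0$ such that $a+b\ge1$, and $a\ge1$ whenever $c\ge1$.
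The orders of these groups are the numbers $2^d3^c$ with $d\ge1$ and $c\ge0$.
\end{theo}

\begin{proof}
Let $A$ be torsion-free, with $A^*$ finite and abelian. By Proposition
\ref{key}, every unit is a root of $P$. Since $P$ divides $x^{12}-1$ in $\Z[x]$,
the exponent of $A^*$ divides $12$, and so $A^*$ has the form \eqref{group}. The
unit $-1$ has order $2$, whence $a+b\ge1$.

Suppose that $a=0$. Then every element of order $2$ of $A^*$ is a square, so
$-1=\beta^2$ with $\beta\in A^*$. For any $\gamma\in A^*$ with $\gamma^3=1$ we
have
$$0=P(\beta\gamma)=(-\gamma^2+1)(-1-1)=2(\gamma^2-1).$$
As $A$ is torsion-free, $\gamma^2=1$, and hence $\gamma=1$. Therefore $c=0$.

Conversely, let $a,b,c$ satisfy the conditions. The group \eqref{group} is the
group of units of the commutative torsion-free ring
$$\Z^a\times\Z[i]^b\quad\text{if }c=0,\qquad\quad
\Z^{a-1}\times\Z[i]^b\times R_c\quad\text{if }c\ge1,$$
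where $R_c$ is the ring of Proposition \ref{Rc} below.

Finally, the group \eqref{group} has order $2^{a+2b}3^c$ with $a+2b\ge1$, and
the choice $a=d$, $b=0$ gives the order $2^d3^c$ for any $d\ge1$ and $c\ge0$.
\end{proof}

Let $\rho\colon\Z[\omega]\cong\Z[x]/(x^2+x+1)\to\F_3$ be the ring homomorphism
with $\rho(\omega)=1$.

\begin{prop}\label{Rc}
For $c\ge1$, the subring
$$R_c=\{(z_1,\dots,z_c)\in\Z[\omega]^c\mid\rho(z_1)=\dots=\rho(z_c)\}$$
of $\Z[\omega]^c$ has group of units $R_c^*\cong\Z/2\Z\times(\Z/3\Z)^c$.
\end{prop}

\begin{proof}
Each coordinate of a unit of $R_c$ is a unit $\pm\omega^e$ of $\Z[\omega]$.
Since $\rho(\pm\omega^e)=\pm1$ and $1\ne-1$ in $\F_3$, all the coordinates carry
the same sign. Conversely, every tuple $\pm(\omega^{e_1},\dots,\omega^{e_c})$
lies in $R_c$, and it is a unit of $R_c$ because its sixth power is $1$. Thus
$R_c^*=\{\pm1\}\times\langle\omega\rangle^c$.
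\end{proof}

\section{Rings of characteristic zero}\label{zero}

Proposition \ref{key} also applies to rings with additive torsion, and this
gives Theorem C. For completeness we include the partial converse, with the
standard construction used in \cite{DD18} (see also
\cite[Theorem 129.1]{Fuchs73}).

\begin{theo}\label{thmC}
If $A$ has characteristic $0$ and $A^*$ is finite and abelian, then $A^*$ has a
cyclic direct factor of order $2$ or $4$. Moreover, for every finite abelian
group $H$, the group $\Z/2\Z\times H$ is the group of units of a commutative
ring of characteristic $0$.
\end{theo}

\begin{proof}
The unit $-1$ has order $2$. Write the Sylow $2$-subgroup of $A^*$ as a product
of nontrivial cyclic groups. If all of them had order at least $8$, then
$-1=\alpha^4$ for some $\alpha\in A^*$, and
$$P(\alpha)=-(\alpha^2+1)^2=-2\alpha^2.$$
Proposition \ref{key} would give $2D=0$ in $A$, which is impossible in
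characteristic $0$.

For the second assertion, write $H$ additively and make $\Z\oplus H$ into a ring
by setting $(r,h)(r',h')=(rr',rh'+r'h)$. The first coordinate of a unit is
$\pm1$, and $(1,h)(1,h')=(1,h+h')$. Hence the units are the elements $\pm(1,h)$,
and they form a group isomorphic to $\Z/2\Z\times H$.
\end{proof}

\end{document}
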